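\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{expl}{Example}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\reg}{reg}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ol}{\overline}
\newcommand{\lr}[1]{\langle #1\rangle}

\title[Nonlinear equations of Rees algebras by downgrading]
{Nonlinear equations of Rees algebras: a short proof by downgrading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bus\'e, Chardin and Simis studied the symmetric algebra of an ideal generated
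by $n+1$ forms of degree $d$ in $n$ variables with finitely many base points.
They proved that, from an explicit threshold degree on, its higher local
cohomology vanishes and its torsion has free graded parts of known ranks.
We give a short proof of their full theorem that uses neither approximation
complexes nor the local cohomology of Koszul cycles. The downgrading map is
realized as multiplication by a new variable. This gives two exact sequences
comparing degree $\mu$ with degree $\mu+d$, and the theorem follows by
iteration. The same sequences describe downgrading in the presence of base
points and show that the threshold cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of any characteristic and an integer $n\geq 2$. Give
$R:=k[X_1,\ldots,X_n]$ its standard grading and write $\im$ for the ideal of the
variables. We consider an ideal $I=(f_0,\ldots,f_n)$ generated by forms of one
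degree $d\geq 1$, subject to
\begin{equation}\tag{$*$}\label{hyp}
\dim R/I\leq 1\qquad\text{and}\qquad
\nu(I_\ip)\leq \dim R_\ip+1\ \text{ for all primes }\ip\supset I,
\end{equation}
where $\nu$ counts minimal generators. Thus the rational map
$\mathbb{P}^{n-1}\dashrightarrow\mathbb{P}^n$ given by the $f_i$ has finitely
many base points, and at each of them $I$ needs at most $n$ generators.

Implicitization by approximation complexes \cite{BuJo03,BuCh05} works in degrees
where the $\im$-torsion $W:=H^0_\im(\sym_R(I))$ vanishes. In lower degrees $W$
contributes nonlinear equations of the Rees algebra. Bus\'e, Chardin and Simis
\cite[Theorem~1]{BCS} determined this contribution in all degrees
$\mu\geq\mu_0(I)$, where $\mu_0(I)$ is read off the Koszul homology of $I$.
In these degrees the higher local cohomology of $\sym_R(I)$ vanishes, and $W_\mu$
is a free module over $k[T_0,\ldots,T_n]$ with a known number of generators in
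each degree.

Their proof takes from \cite{BuCh05} the acyclicity of the approximation complex
$\Z$ and the computation of the local cohomology of all Koszul cycles. It then
compares the initial degrees of two Koszul homology modules by means of general
linear combinations of the $f_i$, proves the vanishing of $H^q_\im(Z_p)$ for
$p\neq q$ in suitable degrees case by case, and reads the result off the
spectral sequence of $\Z$. We know of no other proof. The later work closest to
it also goes through $\Z$: Chen and Wang \cite{CW} use the same spectral sequence
for quadratic equations on toric varieties, and Cid-Ruiz, Polini and Ulrich
\cite{CPU} use a refinement of $\Z$ to describe $W$ by duality under further
hypotheses.

The proof given here needs none of these steps. Adjoin a variable $u$ and impose
the relations $uT_i=f_i$. Multiplication by $u$ then replaces a factor $T_i$ by
$f_i$, which raises the degree in the $X_j$ by $d$. Its kernel and cokernel come
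from the long exact sequence of a single Koszul complex. For $\mu\geq\mu_0(I)$
we find that it is bijective on higher local cohomology, and that it maps $W_\mu$
onto $W_{\mu+d}$ with an explicit free kernel. The theorem follows at once.
Apart from this long exact sequence we use only textbook facts and the usual
duality for Koszul homology, whose short proof is included.

Several ingredients have a history. The downgrading map $T_i\mapsto f_i$ is due
to Herzog, Simis and Vasconcelos \cite{HeSV83}, and the two sequences of
Proposition~\ref{prop:seq} are close relatives of the sequences that link their
approximation complexes. Hong, Simis and Vasconcelos
\cite[Lemma~2.9 and Corollary~2.10]{HSV09} use downgrading to build equations one
degree at a time; the injectivity in our second sequence is a form of their
lemma. In \cite[Proposition~4]{BCS} downgrading is shown to be bijective for
$\im$-primary ideals, as a consequence of the theorem. We reverse that order. The
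relations $uT_i=f_i$ are those satisfied by $u=t^{-1}$ in the extended Rees
algebra $R[It,t^{-1}]$, and an auxiliary variable is used in a similar way in
\cite{BuJo03}.

Section~\ref{sec:main} contains the complete proof. Section~\ref{sec:cons}
draws two short consequences, on downgrading in the presence of base points and
on the sharpness of $\mu_0(I)$. We do not revisit the free resolutions that
\cite{BCS} deduces from the theorem, which are made of the terms of $\Z$.

\section{The main theorem}\label{sec:main}

We assume \eqref{hyp} from now on. In \cite{BCS} the $f_i$ are also taken to be
linearly independent and to parametrize a hypersurface; we need neither
condition.

Set $R':=k[T_0,\ldots,T_n]$ and $S:=R\otimes_kR'$, with $\deg X_j=(1,0)$ and
$\deg T_i=(0,1)$. We call the two degrees the $X$-degree and the $T$-degree, and
denote shifts in them by $[a]$ and $\{b\}$ respectively. For a bigraded module
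$M$, the part of $X$-degree $\mu$ is written $M_\mu$; it is a graded $R'$-module.
For a graded $R$-module $M$, we write $M^*$ for the graded $k$-dual and
$\indeg M$ for the least degree in which $M$ is nonzero, with $\indeg 0=+\infty$.

Write $\cs:=\sym_R(I)=S/L$, where $L$ is generated by the forms $\sum a_iT_i$ with
$a_i\in R$ and $\sum a_if_i=0$. Let $\cs_+$ be the part of $\cs$ of positive
$T$-degree. Let $J\subset S$ be the preimage of $W:=H^0_\im(\cs)$, and let
$J\lr{\ell}$ be the ideal generated by the elements of $J$ of $T$-degree at most
$\ell$. In $T$-degrees $0$ and $1$ the algebra $\cs$ equals $R$ and $I[d]$, which
are torsion free. Hence $J\lr{1}=L$.

Let $K_\bullet$ be the Koszul complex of $f_0,\ldots,f_n$ over $R$, with $K_i$
generated in degree $id$, and let $H_i$ be its homology. Then $H_0=R/I$, and
$H_1\neq0$ because the $f_i$ cannot form a regular sequence. Put
$$
\ch_i:=H_i[id]\otimes_kR'\{-i\},\qquad e:=(n+1)d-n,\qquad I^{\rm sat}:=I:\im^\infty .
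$$

\begin{defn}[\cite{BCS}]
An integer $\mu$ is a \emph{threshold integer} if it is at least the
\emph{threshold degree}
$$
\mu_0(I):=(n-1)(d-1)-\min\{\indeg H_1,\ \indeg H^0_\im(H_1)-d\}.
$$
\end{defn}

We begin with Koszul duality. The statement and its proof are standard; compare
\cite{BuCh05,MRS}.

\begin{lem}\label{lem:dual}
For every integer $j$ one has $H^i_\im(H_j)=0$ for $i\geq2$, and
$$
H^0_\im(H_{1-j})^*[-e]\simeq H^0_\im(H_j),\qquad
H^1_\im(H_{2-j})^*[-e]\simeq H_j/H^0_\im(H_j).
$$
In particular $H^0_\im(H_2)=0$, and $H^1_\im(H_2)_s$ is dual to
$(R/I^{\rm sat})_{e-s}$ for all $s$.
\end{lem}

\begin{proof}
Choose a form $x$ of positive degree such that $I+(x)$ is $\im$-primary. As $I$
kills $H_j$, we have $H^i_\im(H_j)=H^i_{(x)}(H_j)$. This module is zero for
$i\geq2$, and $x$ acts surjectively on it for $i=1$.

Tensor $K_\bullet$ with the \v Cech complex on $X_1,\ldots,X_n$. Taking \v Cech
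cohomology first leaves the single row $K_\bullet\otimes_RH^n_\im(R)$. Since
$H^n_\im(R)\simeq R^*[n]$ and $K_\bullet$ is self-dual, the total homology in
degree $1-j$ is $H_j^*[-e]$. Taking Koszul homology first leaves only the two
rows $H^0_\im(H_\bullet)$ and $H^1_\im(H_\bullet)$, with no differential between
them. So there is an exact sequence
$0\to H^1_\im(H_{2-j})\to H_j^*[-e]\to H^0_\im(H_{1-j})\to0$, whose dual is
$$
0\to H^0_\im(H_{1-j})^*[-e]\to H_j\to H^1_\im(H_{2-j})^*[-e]\to0 .
$$
The left term has finite length and $x$ is injective on the right term. Hence the
left term is $H^0_\im(H_j)$. The last assertions are the cases $j=2$ and $j=0$.
\end{proof}

Now let $u$ be a variable of bidegree $(d,-1)$ and set
$$
P:=S[u],\qquad g_i:=f_i-uT_i,\qquad B:=P/(g_0,\ldots,g_n).
$$
Each $g_i$ has bidegree $(d,0)$. Let $C_\bullet$ be the Koszul complex of
$\mathbf g=g_0,\ldots,g_n$ over $P$, and let $\ol S$ be the part of $B$ of
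nonnegative $T$-degree. The next lemma is the only place where the bound on
$\nu(I_\ip)$ is used directly.

\begin{lem}\label{lem:kill}
One has $H_2(C_\bullet)=0$ and $u\,H_1(C_\bullet)=0$.
\end{lem}

\begin{proof}
Let $Q$ be a prime of $P$ containing $(\mathbf g)$. If $u\notin Q$, then $Q$ has
height at least $n+1$, because the elements $T_i-f_i/u$ form a regular sequence in
$P[u^{-1}]$. If $u\in Q$, then $\ip:=Q\cap R$ contains $I$ and $Q\supset(\ip,u)$.
In all cases $Q$ has height at least $n$, and equality forces $Q=(\ip,u)$ with
$\ip\supset I$ of height $n-1$.

Thus $(\mathbf g)$ contains a regular sequence $\mathbf y$ of length $n$. By the
depth sensitivity of the Koszul complex \cite[Theorem~1.6.16]{BH}, it follows that
$H_2(C_\bullet)=0$ and that
$$
N:=H_1(C_\bullet)\simeq\Hom_P(B,P/(\mathbf y))\subset P/(\mathbf y).
$$
The ideal $(\mathbf y)$ is unmixed, so every associated prime $Q$ of $N$ has
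height $n$. As $Q\supset(\mathbf g)$, it has the form $(\ip,u)$ above. Since
$\nu(I_\ip)\leq n$, there is a syzygy $\sum a_if_i=0$ with some $a_i\notin\ip$.
Then $\sum a_iT_i\notin Q$, while $u\sum a_iT_i=-\sum a_ig_i$ kills $N$. So the
submodule $uN$ vanishes at every associated prime of $N$, and is zero.
\end{proof}

\begin{lem}\label{lem:sym}
The natural map from $\cs$ to the part of $B/LB=\cs[u]/(\mathbf g)$ of
nonnegative $T$-degree is an isomorphism.
\end{lem}

\begin{proof}
The map is onto, because the relations $uT_i=f_i$ remove $u$ from any monomial of
nonnegative $T$-degree.

For $j\geq0$, consider the multilinear map $I^{\times(j+1)}\to\sym^j_R(I)$ that
sends $(b_0,\ldots,b_j)$ to the scalar $b_0$ times the product of
$b_1,\ldots,b_j$. It is symmetric, since $b_0b_1=b_1b_0$ in the module $I$. These
maps define the \emph{downgrading map} $\delta:\cs_+\to\cs$, which is $R$-linear
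and satisfies $\delta(T_is)=f_is$ for all $s\in\cs$.

The part of $\cs[u]$ of nonnegative $T$-degree is spanned by the $su^a$ with
$s\in\cs$ of $T$-degree at least $a$. Send $su^a$ to $\delta^a(s)$. This is the
identity on $\cs$, and it sends $su^ag_i$ to
$\delta^a(f_is)-\delta^{a+1}(T_is)=0$. It therefore induces a left inverse of the
natural map.
\end{proof}

\begin{prop}\label{prop:seq}
There are exact sequences of bigraded $S$-modules
\begin{gather}
0\to\ch_2\to\ch_1\to\ol S\to\cs\to0,\label{eq:A}\\
0\to\cs_+[-d]\{1\}\xrightarrow{\ u\ }\ol S\to\ch_0\to0.\label{eq:B}
\end{gather}
\end{prop}

\begin{proof}
The variable $u$ is injective on $C_\bullet$, and
$C_\bullet/uC_\bullet=K_\bullet\otimes_kR'$. With $N=H_1(C_\bullet)$, the long
exact homology sequence and Lemma~\ref{lem:kill} give
$H_2\otimes_kR'\simeq N[-d]\{1\}$ and an exact sequence
$$
0\to N\to H_1\otimes_kR'\xrightarrow{\ \partial\ }B[-d]\{1\}
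\xrightarrow{\ u\ }B\to H_0\otimes_kR'\to0 .
$$
The connecting map $\partial$ takes the class of a syzygy $(a_0,\ldots,a_n)$ to
$u^{-1}\sum a_ig_i=-\sum a_iT_i$, so its image is $LB$. Cutting the sequence at
this point and shifting, we obtain
$$
0\to\ch_2\to\ch_1\to B\to B/LB\to0,\qquad
0\to(B/LB)[-d]\{1\}\xrightarrow{\ u\ }B\to\ch_0\to0 .
$$
Keep the parts of nonnegative $T$-degree and apply Lemma~\ref{lem:sym}.
\end{proof}

The last preparation is to translate the inequality $\mu\geq\mu_0(I)$.

\begin{lem}\label{lem:van}
Let $\mu$ be a threshold integer. Then $H^i_\im(\ch_0)_{\mu+d}=0$ for $i\geq0$,
$H^i_\im(\ch_1)_{\mu+d}=0$ for $i\geq1$, and $H^i_\im(R)_\mu=0$ for $i\geq0$.
\end{lem}

\begin{proof}
Put $t:=e-\mu-2d=(n-1)(d-1)-1-\mu$. By Lemma~\ref{lem:dual}, the spaces
\begin{equation}\label{eq:three}
H^1_\im(H_1)_{\mu+2d},\qquad H^0_\im(H_0)_{\mu+d},\qquad H^1_\im(H_0)_{\mu+d}
\end{equation}
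are dual to $(H_1/H^0_\im(H_1))_t$, $H^0_\im(H_1)_{t+d}$ and $(H_2)_{t+d}$
respectively. The inequality $\mu\geq\mu_0(I)$ says that $t<\indeg H_1$ and
$t+d<\indeg H^0_\im(H_1)$. The injection $\ch_2\to\ch_1$ in \eqref{eq:A} gives
$\indeg H_2\geq\indeg H_1+d>t+d$. So the three spaces vanish, which proves the
first two assertions.

The first assertion, applied to all integers $\geq\mu$, bounds the
Castelnuovo--Mumford regularity: $\reg(R/I)\leq\mu+d$. On the other hand
$\reg(R/I)\geq d-1$, since $I$ has a minimal generator of degree $d$
\cite[Theorem~4.3.1]{BH}. Hence $\mu\geq-1>-n$, and the third assertion follows.
\end{proof}

\begin{thm}[{\cite[Theorem~1]{BCS}}]\label{thm:main}
Assume \eqref{hyp} and let $\mu\geq\mu_0(I)$. Then:
\begin{itemize}
\item[(i)] $H^i_\im(\sym_R(I))_\mu=0$ for all $i>0$;
\item[(ii)] for each $\ell\geq2$, $(J\lr{\ell}/J\lr{\ell-1})_\mu$ is a free
$R'$-module, of rank
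$$
\begin{cases}
\dim_kH^0_\im(H_1)_{\mu+2d}&\text{if }\ell=2,\\[3pt]
\dim_kH^0_\im(H_1)_{\mu+\ell d}+\dim_k(R/I^{\rm sat})_{(n+1-\ell)d-n-\mu}
&\text{if }\ell\geq3.
\end{cases}
$$
\end{itemize}
\end{thm}

\begin{proof}
Let $M:=\ch_1/\ch_2$ and $F_\mu:=H^0_\im(M)_{\mu+d}\{-1\}$. Take local cohomology
of $0\to\ch_2\to\ch_1\to M\to0$ in $X$-degree $\mu+d$. In this degree $\ch_2$
has only an $H^1_\im$ by Lemma~\ref{lem:dual}, and $\ch_1$ has only an $H^0_\im$
by Lemma~\ref{lem:van}. So $H^i_\im(M)_{\mu+d}=0$ for $i>0$, and $F_\mu$ is an
extension of two free modules:
\begin{equation}\label{eq:F}
F_\mu\simeq\bigl(H^0_\im(H_1)_{\mu+2d}\otimes_kR'\{-2\}\bigr)\oplus
\bigl(H^1_\im(H_2)_{\mu+3d}\otimes_kR'\{-3\}\bigr).
\end{equation}

Since $\cs/\cs_+=R$, Lemma~\ref{lem:van} and \eqref{eq:B} give, for every $i$,
$$
H^i_\im(\cs)_\mu=H^i_\im(\cs_+)_\mu\simeq H^i_\im(\ol S)_{\mu+d}\{-1\}.
$$
Substitute this into the local cohomology sequence, in $X$-degree $\mu+d$, of the
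sequence $0\to M\to\ol S\to\cs\to0$ provided by \eqref{eq:A}. The result is
\begin{gather}
H^i_\im(\cs)_\mu\simeq H^i_\im(\cs)_{\mu+d}\{-1\}\qquad(i>0),\label{eq:rec1}\\
0\to F_\mu\to W_\mu\to W_{\mu+d}\{-1\}\to0 .\label{eq:rec0}
\end{gather}
As $\mu+d$ is again a threshold integer, both statements can be iterated.

The local cohomology of $\cs$ lives in nonnegative $T$-degrees. Applying
\eqref{eq:rec1} $a$ times shows that, for $i>0$, the module $H^i_\im(\cs)_\mu$
lives in $T$-degrees $\geq a$. Since $a$ is arbitrary, this proves (i).

The module $W$ is finitely generated over $S$ and killed by a power of $\im$, so
$W_\mu=0$ for large $\mu$. By descending induction on $\mu$, the sequence
\eqref{eq:rec0} splits and $W_\mu$ is free. Explicitly,
$W_\mu\simeq\bigoplus_{a\geq0}F_{\mu+ad}\{-a\}$, that is,
$$
W_\mu\simeq\bigoplus_{\ell\geq2}H^0_\im(H_1)_{\mu+\ell d}\otimes_kR'\{-\ell\}
\ \oplus\ \bigoplus_{\ell\geq3}H^1_\im(H_2)_{\mu+\ell d}\otimes_kR'\{-\ell\}.
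$$
The elements of $J$ of $T$-degree at most $\ell$ form an $R$-module, so they
generate $J\lr{\ell}$ over $R'$. Hence $(J\lr{\ell}/J\lr{1})_\mu$ is the
$R'$-submodule of $W_\mu$ generated in degrees at most $\ell$. Consequently
$(J\lr{\ell}/J\lr{\ell-1})_\mu$ is isomorphic to the sum of the summands of index
$\ell$ above. By Lemma~\ref{lem:dual}, $H^1_\im(H_2)_{\mu+\ell d}$ is dual to
$(R/I^{\rm sat})_{(n+1-\ell)d-n-\mu}$. This proves (ii).
\end{proof}

\section{Downgrading maps and the threshold degree}\label{sec:cons}

\subsection{Downgrading in the presence of base points}

The surjection in \eqref{eq:rec0} is multiplication by $u$, so it is the
restriction of $\delta$. In \cite{BCS} downgrading is treated only for
$\im$-primary ideals. In general it behaves as follows.

\begin{cor}\label{cor:down}
For every threshold integer $\mu$ and every $\ell\geq3$, downgrading induces a
surjection
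$$
(J\lr{\ell}/J\lr{\ell-1})_\mu\to(J\lr{\ell-1}/J\lr{\ell-2})_{\mu+d}\{-1\}.
$$
It is bijective for $\ell\geq4$. For $\ell=3$ its kernel is free of rank
$\dim_k(R/I^{\rm sat})_{(n-2)d-n-\mu}$.
\end{cor}

\begin{proof}
To a graded $R'$-module assign the submodule generated in degrees $\leq\ell$
modulo the submodule generated in degrees $\leq\ell-1$. This functor is additive,
so it keeps the split sequence \eqref{eq:rec0} exact. Its value on $F_\mu$ is
given by \eqref{eq:F}.
\end{proof}

\begin{expl}
Let $n=d=3$ and let $I$ be generated by the maximal minors of a $4\times3$ matrix
of general linear forms. The ideal $I$ is saturated, so $H^0_\im(H_1)=0$ by
Lemma~\ref{lem:dual}. Also $\indeg H_1=4$, whence $\mu_0(I)=0$.
Theorem~\ref{thm:main} gives $W_0\simeq R'\{-3\}$ and $W_\mu=0$ for $\mu>0$. The
generator of $W_0$ is the equation of the parametrized cubic surface. It
generates the kernel in Corollary~\ref{cor:down} for $\mu=0$ and $\ell=3$.
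\end{expl}

\subsection{Sharpness of the threshold degree}

The two sequences also show that $\mu_0(I)$ is the exact bound in part (i) of the
theorem, for every ideal satisfying \eqref{hyp}.

\begin{prop}
If $\mu=\mu_0(I)-1$, then $H^i_\im(\sym_R(I))_\mu\neq0$ for some $i>0$.
\end{prop}

\begin{proof}
Suppose not. In $T$-degree $1$ this means that $H^i_\im(I)_{\mu+d}=0$ for $i>0$.
Since $R$ has depth at least $2$, the last two spaces in \eqref{eq:three} vanish.
By \eqref{eq:B} it follows that $H^1_\im(\ol S)_{\mu+d}=0$. The part of
\eqref{eq:A} of $T$-degree $1$ is a short exact sequence with kernel $H_1[d]$ and
torsion free cokernel $I[d]$. Hence the first space in \eqref{eq:three} vanishes
too. By Lemma~\ref{lem:dual}, with $t=e-\mu-2d$, we get
$$
(H_1/H^0_\im(H_1))_t=0\qquad\text{and}\qquad H^0_\im(H_1)_{t+d}=0 .
$$
But $t=\min\{\indeg H_1,\indeg H^0_\im(H_1)-d\}$. So either
$t+d=\indeg H^0_\im(H_1)$, or $t=\indeg H_1<\indeg H^0_\im(H_1)$. In each case one
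of the two spaces is nonzero, a contradiction.
\end{proof}

\end{document}
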